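\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\def\dbar{{\bar\partial}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Pk{{\mathbb P}}
\def\Ok{{\mathcal O}}
\def\F{{\mathcal F}}
\def\Ext{{\mathcal Ext}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
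\numberwithin{equation}{section}

\begin{document}

\title[Residue currents, singular spaces and embedded components]
{Residue currents and cycles on singular spaces\\ and along embedded components}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a complex manifold, L\"ark\"ang and Wulcan wrote the fundamental cycle of
a subspace as a Jacobian form times the residue current of a locally free
resolution. We compute this product for finite resolutions, and for bounded
complexes, on an arbitrary reduced space of pure dimension. It is always a
cycle, and its coefficients are Dutta multiplicities. It is the fundamental
cycle on local complete intersections and rational homology manifolds, on all
spaces in codimension at most two, and on Gorenstein spaces in codimension at
most four. Both bounds are optimal, and we give the correction terms needed
in general. On manifolds we also extend the factorization to embedded
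components, counted with their lengths.
\end{abstract}

\maketitle

\section{Introduction}

If $Z$ is the divisor of a holomorphic function $f$ on a complex manifold
$X$, then the Poincar\'e-Lelong formula splits the current of integration
$[Z]$ into a residue current and a smooth form,
\begin{equation}\label{eq:pl}
\frac{1}{2\pi i}\,\dbar\frac1f\wedge df=[Z].
\end{equation}
Coleff and Herrera, \cite{CH}, found the corresponding formula for complete
intersections, and L\"ark\"ang and Wulcan, \cite{LW1}, for any subspace
$Z\subset X$ of pure codimension $p$. Their theorem starts from a Hermitian
locally free resolution
\begin{equation}\label{eq:complex}
0\to E_\nu\xrightarrow{\varphi_\nu}\cdots\xrightarrow{\varphi_2}E_1
\xrightarrow{\varphi_1}E_0
\end{equation}
of $\Ok_Z$. If $R^\ell_k$ is the $\Hom(E_\ell,E_k)$-valued part of the
residue current $R=R^E$ of Andersson and Wulcan, \cite{AW1}, and $D$ is
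induced by connections on the $E_k$, then
\begin{equation}\label{eq:lw}
\frac{1}{(2\pi i)^pp!}\tr\big(D\varphi_1\cdots D\varphi_pR^0_p\big)=[Z].
\end{equation}
This formula requires $X$ to be smooth, and it does not see the embedded
components of $Z$. In this paper we deal with both limitations.

\smallskip

Let $X$ be a reduced analytic space of pure dimension, and let
\eqref{eq:complex} be any complex of Hermitian holomorphic vector bundles on
$X$ that is pointwise exact outside an analytic set $Z$ of codimension
$\geq p\geq 1$. The current $R$ is still defined, and we put
\begin{equation}\label{eq:T}
T_p(E)=\frac{1}{(2\pi i)^pp!}\sum_\ell(-1)^\ell
\tr\big(D\varphi_{\ell+1}\cdots D\varphi_{\ell+p}R^\ell_{\ell+p}\big).
\end{equation}
For a resolution only $\ell=0$ contributes, see Lemma~\ref{lma:level}, so
that $T_p(E)$ is then the left-hand side of \eqref{eq:lw}.

Let $Z_i$ be the irreducible components of $Z$ of codimension $p$. Choose
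$x\in Z_i$ and let $A_i$ be the localization of $\Ok_{X,x}$ at the prime
ideal of a branch of $Z_i$. There are two natural multiplicities of $E$ along
$Z_i$,
\begin{equation*}
m_i=\sum_\ell(-1)^\ell\length H_\ell(E\otimes A_i)
\quad\text{and}\quad
\mu_i=\ch_p(E\otimes A_i)\cap[\Spec A_i].
\end{equation*}
The first one defines the cycle $[E]=\sum m_i[Z_i]$, which for a resolution
as in \eqref{eq:lw} is the fundamental cycle. In the second one $\ch_p$ is
the localized Chern character, see Section~\ref{ssect:chern}. The rational
number $\mu_i$ is known as the \emph{Dutta multiplicity}. Our first result
says that it is this number that the residue current computes.

\begin{thm}\label{thm:main}
Let $X$ be a reduced analytic space of pure dimension, let $(E,\varphi)$ be a
Hermitian complex \eqref{eq:complex} that is pointwise exact outside an
analytic set $Z$ of codimension $\geq p\geq1$, and let $D$ be induced by
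arbitrary connections on the $E_k$. Then
\begin{equation}\label{eq:main}
T_p(E)=\sum_i\mu_i[Z_i].
\end{equation}
\end{thm}

One would like \eqref{eq:lw} to hold unchanged on every $X$. This is false,
and the next theorem gives the exact codimensions in which it starts to fail.

\begin{thm}\label{thm:range}
In the situation of Theorem~\ref{thm:main} we have $T_p(E)=[E]$, provided
that near the generic points of each $Z_i$ one of the following holds:
\begin{enumerate}
\item[(a)] $p\leq2$;
\item[(b)] $p\leq4$ and $X$ is Gorenstein;
\item[(c)] $X$ is a local complete intersection;
\item[(d)] $X$ is a rational homology manifold, e.g., $X$ has quotient
singularities.
\end{enumerate}
The bounds in {\rm(a)} and {\rm(b)} are optimal. For each $p\geq3$ there is a
normal Cohen-Macaulay space $X$ of dimension $p$, Gorenstein if $p\geq5$, and
a zero-dimensional subspace $Z$ such that $\Ok_Z$ has a finite free
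resolution over $\Ok_X$ and \eqref{eq:lw} fails.
\end{thm}

On a general space, $[E]$ is recovered by adding currents of the same kind on
certain subvarieties. These subvarieties and their weights depend only on $X$.

\begin{thm}\label{thm:todd}
Let $X$ be reduced of pure dimension and let $x\in X$. Represent the Todd
class of $\Ok_{X,x}$ by a cycle $[X]+\sum a_V[V]$, where $a_V\in\Q$ and the
$V$ are irreducible germs of positive codimension. Then, for all $p$ and all
$(E,\varphi)$ and $D$ as in Theorem~\ref{thm:main}, near $x$,
\begin{equation}\label{eq:todd}
[E]=T_p(E)+\sum_{0<\codim V<p/2}a_V\,T_{p-\codim V}(E|_V),
\end{equation}
where currents on $V$ are identified with their direct images in $X$.
\end{thm}

The closest earlier results all concern smooth $X$. L\"ark\"ang and Wulcan
proved that $T_p(E)=[E]$ for complexes in \cite{LW2}, and they identified
$T_p(E)$ with a Chern character current in \cite{LW3}. A cohomological
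version is due to Ang\'eniol and Lejeune-Jalabert, \cite{ALJ}. Wei,
\cite{Wei}, removed the need for a global resolution by using cohesive
modules. It is pointed out in \cite{LW2} that the proof in \cite{LW1} needs
the connections to be $(1,0)$-connections. By Theorems~\ref{thm:main}
and~\ref{thm:range}, formula \eqref{eq:lw} holds without this assumption.
The comparison of $m_i$ and $\mu_i$ has a long history in commutative
algebra, and in Section~\ref{sect:relation} we say which parts of it were
known.

The proofs in \cite{LW1,LW2} pass to special resolutions, or to resolutions
of the quotients in a prime filtration. Over a singular local ring such
finite resolutions need not exist. We keep the complex and change the space
instead: on a suitable modification, $E$ is filtered by morphisms of line
bundles, and \eqref{eq:main} reduces to \eqref{eq:pl}. The resolution itself
does have to be finite.

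\begin{ex}
Let $X=\{xy=0\}\subset\C^2$ and let $Z$ be the reduced origin. Then $\Ok_Z$
has an infinite free resolution over $\Ok_X$ with $\varphi_1=[\,x\ \ y\,]$.
Applying \eqref{eq:pl} on each branch, we see that the left-hand side of
\eqref{eq:lw} is $2[Z]$.
\end{ex}

We now turn to embedded components. Let $X$ be smooth, and let $(E,\varphi)$
be a Hermitian locally free resolution of a coherent sheaf $\F$ of positive
codimension. Put
\[
[\F]_k=\sum_W\length H^0_{\mathfrak p}(\F_{\mathfrak p})\,[W],
\]
where $W$ runs over all associated varieties of $\F$ of codimension $k$,
embedded or not, and $\mathfrak p$ is the prime ideal of a branch of $W$ at
some point. In \cite[Section~5]{LW1} it is asked whether these lengths can be
read off from the currents $D\varphi_1\cdots D\varphi_kR^0_k$. They cannot,
see Example~\ref{ex:two}. They can, however, be obtained from $R^0_k$ if the
Jacobian factor is changed.

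Fix $k\geq1$ and continue the transpose of $\varphi_k$ to an exact sequence
of locally free sheaves
\begin{equation}\label{eq:dual}
G_{-1}^*\xrightarrow{\psi_0^*}G_0^*\xrightarrow{\psi_1^*}\cdots
\xrightarrow{\psi_{k-1}^*}G_{k-1}^*\xrightarrow{\psi_k^*}G_k^*,
\end{equation}
where $G_j=E_j$ for $j\geq k-1$ and $\psi_j=\varphi_j$ for $j\geq k$. Let
$a\colon(G,\psi)\to(E,\varphi)$ be a morphism of complexes with $a_j=\Id$ for
$j\geq k-1$. Such data exist locally, and globally if $X$ is projective, see
Section~\ref{sect:embedded}. Give $G_0$ a Hermitian metric and let $\Pi$ be
the orthogonal projection onto $\ker\psi_0$. It is bounded, and it is smooth
outside an analytic set of codimension $\geq k+1$. Across this set, products
with $\Pi$ are taken as principal values.

\begin{thm}\label{thm:embedded}
Let $(E,\varphi)$ be any Hermitian locally free resolution of a coherent
sheaf $\F$ of positive codimension on a complex manifold. Let $k\geq1$, let
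$G$, $a$ and $\Pi$ be as above, and let $D$ be induced by $(1,0)$-connections
on the $G_j$. Then
\begin{equation}\label{eq:embedded}
\frac{1}{(2\pi i)^kk!}\tr\big(a_0\Pi\,D\psi_1\cdots D\psi_k\,R^0_k\big)=[\F]_k.
\end{equation}
\end{thm}

If $k=\codim\F$ one can take $G=E$ and $a_0=\Pi=\Id$, and then
\eqref{eq:embedded} is \eqref{eq:lw}. The factor in front of $R^0_k$ is also
smooth if $k=\dim X$. We do not know whether a smooth factor can be found in
all cases.

\section{Preliminaries}

From now on $X$ is a reduced analytic space of pure dimension $n$, and
$(E,\varphi)$ is a Hermitian complex \eqref{eq:complex} that is pointwise
exact outside a nowhere dense analytic set $Z$.

\subsection{Pseudomeromorphic currents}

We use the pseudomeromorphic currents of \cite{AW2,AS}. The facts in this
subsection can be found in \cite{AW3}. The class is preserved by $\dbar$, by
multiplication with smooth forms and by direct images under modifications,
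and it admits restrictions $\mathbf 1_W$ to analytic sets. The
\emph{dimension principle} states that a pseudomeromorphic $(*,q)$-current
on $X$ vanishes if its support lies in an analytic set of codimension $>q$.

A form $v$ is \emph{almost semi-meromorphic} if its pullback to some
modification is a smooth form divided by a generically nonvanishing
holomorphic section of a line bundle. These forms constitute an algebra. If
such a $v$ is smooth outside $Z$, then
\[
\res(v):=\lim_{\epsilon\to0}\dbar\rho(|h|^2/\epsilon)\wedge v
\]
is a pseudomeromorphic current with support in $Z$. Here $\rho$ is a smooth
function that is $0$ near $0$ and $1$ near $\infty$, and $h$ is a local,
generically nonvanishing holomorphic tuple that vanishes on $Z$. The limit
does not depend on $\rho$ or $h$, and $\res(v)=\pi_*\res(\pi^*v)$ for any
modification $\pi$.

\subsection{Superstructure}

Our sign conventions are those of \cite[Section~2.2]{LW1}. Thus a form of
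degree $q$ with values in $\Hom(E_\ell,E_k)$ has parity $q+k-\ell$, and
$[\cdot,\cdot]$ is the supercommutator. The supertrace
$\str=\sum(-1)^\ell\tr_{E_\ell}$ vanishes on supercommutators. The operator
$\nabla=[\varphi,\cdot]-\dbar$ is an odd derivation on $\End E$-valued forms
and currents, and
\begin{equation}\label{eq:rules}
\nabla^2=0,\qquad\str\nabla\gamma=-\dbar\str\gamma,\qquad
\nabla\res(v)=-\res(\nabla v),
\end{equation}
where $\nabla v$ is computed outside $Z$. We say that a
$\Hom(E_\ell,E_k)$-valued $(*,q)$-current has \emph{weight} $q+\ell-k$.
Weights add under products, and the supertrace of a current of weight $q$ has
bidegree $(*,q)$.

Since $\varphi^2=0$, we have $[\varphi,D\varphi]=0$ for any connections on
the $E_k$. Suppose that they are $(1,0)$-connections, i.e., that their
$(0,1)$-parts are $\dbar$. Let $\Theta$ be the $(1,1)$-part of the curvature
and put
\[
\alpha_D=D\varphi-\Theta .
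\]
This form is even and has weight $1$. If $D=d+\theta$ in a holomorphic frame,
then $\alpha_D=d\varphi+\nabla\theta$. Hence, if $\tilde D$ is another such
connection,
\begin{equation}\label{eq:alpha}
\nabla\alpha_D=0,\qquad\alpha_D-\alpha_{\tilde D}=\nabla(D-\tilde D).
\end{equation}

\subsection{Residue currents of Hermitian complexes}

By a \emph{homotopy} for $E$ we mean an almost semi-meromorphic
$\End E$-valued $(0,*)$-form $u$ of weight $-1$ that is smooth and satisfies
$\nabla u=\Id$ outside $Z$. By \eqref{eq:rules}, $\nabla\res(u)=0$.

Let $\sigma_k$ be the minimal inverse of $\varphi_k$, so that
$\varphi_k\sigma_k\varphi_k=\varphi_k$ and $\sigma_{k+1}\sigma_k=0$. By
\cite[Section~2]{AW1}, the forms
$u^\ell_k=\sigma_k\dbar\sigma_{k-1}\cdots\dbar\sigma_{\ell+1}$ are the
components of a homotopy $u^E$, and by definition $R^E=\res(u^E)$. Minimal
inverses commute with pullback, so the construction applies to singular $X$
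by resolution of singularities. The current $R^\ell_k$ has bidegree
$(0,k-\ell)$. By the dimension principle,
\begin{equation}\label{eq:low}
R^\ell_k=0\quad\text{if }k-\ell<\codim Z.
\end{equation}
If $X$ is smooth and $E$ is a resolution, then $R^\ell_k=0$ for all
$\ell\geq1$, \cite[Theorem~3.1]{AW1}. On singular spaces we need only the
following case, which is proved in the same way.

\begin{lma}\label{lma:level}
If $E$ is a resolution and $\codim Z\geq p$, then $R^\ell_{\ell+p}=0$ for
$\ell\geq1$.
\end{lma}

\begin{proof}
Let $k=\ell+p$. By the Buchsbaum-Eisenbud theorem, \cite[Theorem~20.9]{Eis},
$\varphi_k$ has constant rank outside an analytic set of codimension
$\geq k>p$. Outside this set $\sigma_k$ is smooth, so there
$R^\ell_k=\res(\sigma_k)=0$ if $p=1$, and
$R^\ell_k=(\dbar\sigma_k)R^\ell_{k-1}=0$ by \eqref{eq:low} if $p>1$. Now
apply the dimension principle.
\end{proof}

\subsection{Localized Chern characters}\label{ssect:chern}

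The references for this subsection are \cite{BFM},
\cite[Chapter~18 and Section~20.1]{Fu} and \cite[Chapters~11--12]{Ro}. Let
$Y$ be a scheme of finite type over a regular local ring, and let $F$ be a
bounded complex of vector bundles on $Y$ that is exact outside a closed set
$S$. The localized Chern character $\ch_j(F)$ maps rational cycle classes on
$Y$ to rational cycle classes on $S$ and lowers the dimension by $j$. It is
compatible with proper push-forward and flat pullback, additive on short
exact sequences, and $\ch=\sum\ch_j$ is multiplicative on tensor products. If
$F$ is a generically nonzero morphism $L'\to L$ of line bundles, placed in
degrees $\ell+1$ and $\ell$, with divisor $\Delta$, then
\begin{equation}\label{eq:chline}
\ch_j(F)\cap[Y]=\frac{(-1)^\ell}{j!}\sum_{a+b=j-1}c_1(L)^ac_1(L')^b\cap[\Delta].
\end{equation}

Let $A$ be a $p$-dimensional localization of $\Ok_{X,x}$ at a prime ideal.
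Its Todd class $\tau(A)=\sum\tau_j(A)$ is a rational cycle class on
$\Spec A$, with $\tau_j(A)$ of dimension $j$ and $\tau_p(A)=[\Spec A]$. It is
compatible with localization. If $F$ is a bounded complex of finite free
$A$-modules with homology of finite length, then the local Riemann-Roch
formula reads
\begin{equation}\label{eq:rr}
\sum_\ell(-1)^\ell\length H_\ell(F)=\sum_{j=0}^p\ch_j(F)\cap\tau_j(A).
\end{equation}
If $A$ is a complete intersection, then $\tau_j(A)=0$ for $j<p$. If $A$ is
Gorenstein, then $\tau_j(A)=0$ when $p-j$ is odd.

We also use the topological localized Chern character
$\ch^{\rm top}_j(E)\in H^{2j}_Z(X,\Q)$, see \cite{Iv}. It commutes with
pullback, is additive, and satisfies \eqref{eq:chline} in Borel-Moore
homology.

\section{Splitting modifications}

The construction in this section is a form of the splitting principle for
complexes, cf.\ \cite{Iv} and \cite[Chapter~11]{Ro}.

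\begin{df}
A modification $\pi\colon\tilde X\to X$ with $\tilde X$ smooth \emph{splits}
$E$ if $\pi^*E$ has a finite filtration by subcomplexes of holomorphic
subbundles whose successive quotients $Q_j$ are morphisms
$s_j\colon L_j'\to L_j$ of line bundles, in degrees $\ell_j+1$ and $\ell_j$,
with divisors $\Delta_j$ supported in $\pi^{-1}Z$.
\end{df}

Given such a $\pi$, we choose Hermitian metrics on the line bundles, write
$c_1$ for their Chern forms, and define closed $(k,k)$-currents of order $0$
on $\tilde X$ by
\begin{equation}\label{eq:C}
C_k=\frac1{k!}\sum_j(-1)^{\ell_j}\sum_{a+b=k-1}
c_1(L_j)^a\wedge c_1(L_j')^b\wedge[\Delta_j].
\end{equation}

\begin{lma}\label{lma:split}
Each $x\in X$ has a neighbourhood over which $E$ is split by a projective
modification $\pi$. Moreover, $\pi$ and the filtration can be chosen to come
from a projective birational morphism of schemes $Y\to\Spec\Ok_{X,x}$ and a
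filtration on $Y$.
\end{lma}

\begin{proof}
We treat each irreducible component of $\Spec\Ok_{X,x}$ separately and take
the disjoint union. Over the function field $\mathbb K$ of the component the
complex is exact, so it is a direct sum of complexes
$\Id\colon\mathbb K\to\mathbb K$. Order the summands by decreasing degree and
filter by the partial sums. This gives a full flag in each
$E_\ell\otimes\mathbb K$, and $\ker\varphi_\ell$ is a member of it. The flags
define a $\mathbb K$-point of a product of flag schemes. Let $Y$ be a
projective resolution of singularities of its closure.

On $Y$ the flags extend to flags of subbundles. The extended filtration
consists of subcomplexes, since this is true generically. Let $K_\ell$ be the
subbundle that extends $\ker\varphi_\ell$. Outside the preimage of $Z$ the
complex is pointwise exact. There $K_\ell=\ker\varphi_\ell$, and
$E_{\ell+1}/K_{\ell+1}\to K_\ell$ is an isomorphism. This map is triangular,
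and its diagonal entries are the $s_j$ with $\ell_j=\ell$. Hence the $s_j$
vanish only over $Z$. Finally, all the data are given by finitely many germs
at $x$, so they define analytic objects with the same properties over a
neighbourhood of $x$.
\end{proof}

\begin{lma}\label{lma:push}
Assume that $\codim Z\geq p$ and let $\pi$ be as in Lemma~\ref{lma:split}.
Then $\pi_*C_p=\sum\mu_i[Z_i]$ near $x$, where the sum is over the branches
of $Z$ at $x$ of codimension $p$. The same cycle represents
$\ch_p^{\rm top}(E)\cap[X]$ in $H^{BM}_{2n-2p}(Z,\Q)$ near $x$.
\end{lma}

\begin{proof}
The current $\pi_*C_p$ is closed, of order $0$ and bidegree $(p,p)$, and it
has support in $Z$. By the support theorem it equals $\sum c_i[Z_i]$ for some
constants $c_i$. By \eqref{eq:C}, $C_p$ is a linear combination of terms
$c_1(L)^a\wedge c_1(L')^b\wedge[\Gamma]$, where $\Gamma$ is a prime divisor
and $a+b=p-1$. Such a term contributes to $c_i$ only if $\pi(\Gamma)=Z_i$. By
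integration along the fibres, it then contributes the intersection number
$L^a\cdot L'^b$ on a general fibre of $\Gamma\to Z_i$. Additivity,
\eqref{eq:chline} and the projection formula give the same description of
the coefficients of $\ch_p^{\rm top}(E)\cap[X]$.

The same three properties, applied to $Y$ localized at the prime
$\mathfrak p$ of $Z_i$, show that $\mu_i$ is the same linear combination of
the intersection numbers $L^a\cdot L'^b$ on the fibres of the schemes
$\Gamma$ over $\mathfrak p$. On either kind of fibre, these numbers are
determined by the Euler characteristics of finitely many bundles
$L^r\otimes L'^s$. By generic base change and relative GAGA, in both cases
the Euler characteristic is the alternating sum of the generic ranks on $Z_i$
of the sheaves $R^q\pi_*(L^r\otimes L'^s|_\Gamma)$. Thus $c_i=\mu_i$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:range} and~\ref{thm:todd}}

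We first show that the homotopy and the connection matter only up to
$\dbar$-exact currents on $Z$.

\begin{lma}\label{lma:indep}
Let $u,\tilde u$ be homotopies for $E$, let $D,\tilde D$ be
$(1,0)$-connections, and let $k\geq1$. Then there is a pseudomeromorphic
$(k,k-1)$-current $S$ with support in $Z$ such that
\[
\str\big(\alpha_D^k\res(u)\big)-\str\big(\alpha_{\tilde D}^k\res(\tilde u)\big)
=\dbar S.
\]
\end{lma}

\begin{proof}
Let $M=\res(u\tilde u)$. Since $\nabla(u\tilde u)=\tilde u-u$, we get
$\nabla M=\res(u)-\res(\tilde u)$ from \eqref{eq:rules}. Let
$\gamma=\sum_{a+b=k-1}\alpha_D^a(D-\tilde D)\alpha_{\tilde D}^b$. By
\eqref{eq:alpha}, $\nabla\gamma=\alpha_D^k-\alpha_{\tilde D}^k$. Therefore
\[
\alpha_D^k\res(u)-\alpha_{\tilde D}^k\res(\tilde u)
=\nabla\big(\gamma\res(u)+\alpha_{\tilde D}^kM\big).
\]
The current in the last parenthesis has holomorphic degree $k$ and weight
$k-1$. By \eqref{eq:rules} we can let $S$ be minus its supertrace.
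\end{proof}

The next result holds in every degree, with no assumption on the codimension
of $Z$.

\begin{thm}\label{thm:all}
Assume that $\pi\colon\tilde X\to X$ splits $E$ and that $D$ is a
$(1,0)$-connection. Then for each $k\geq1$ there is a pseudomeromorphic
$(k,k-1)$-current $S_k$ with support in $Z$ such that
\begin{equation}\label{eq:all}
\frac{1}{(2\pi i)^kk!}\str\big((D\varphi-\Theta)^kR^E\big)=\pi_*C_k+\dbar S_k.
\end{equation}
\end{thm}

\begin{proof}
The left-hand side is the direct image of the corresponding current for
$\pi^*E$. By Lemma~\ref{lma:indep} it is therefore enough to find one
homotopy $\tilde u$ and one $(1,0)$-connection $\tilde D$ for $\pi^*E$ such
that
\begin{equation}\label{eq:goal}
\frac{1}{(2\pi i)^kk!}\str\big(\alpha_{\tilde D}^k\res(\tilde u)\big)=C_k.
\end{equation}

Split the filtration smoothly, so that $\pi^*E=\bigoplus Q_j$ as graded
smooth bundles. Both $\varphi$ and $\dbar$ preserve the filtration. Hence
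$\nabla=\nabla_0+[B,\cdot]$, where $\nabla_0$ is the operator of the direct
sum of the complexes $Q_j$, and $B$ is a smooth, strictly triangular
$(0,*)$-form of weight $1$. Let $v=\bigoplus s_j^{-1}$. Outside $\pi^{-1}Z$
we have $\nabla v=\Id+\eta$, where $\eta=[B,v]$. The form $\eta$ is
semi-meromorphic of weight $0$. It is nilpotent since it is strictly
triangular, and $\nabla\eta=\nabla^2v=0$. It follows that
\[
\tilde u=v(\Id+\eta)^{-1}=v-v\eta+v\eta^2-\cdots
\]
is a homotopy. It is triangular with diagonal blocks $s_j^{-1}$, so
$\res(\tilde u)$ is triangular with diagonal blocks $\dbar(1/s_j)$.

Let $\tilde D$ be the $(1,0)$-connection on $\pi^*E$ whose $(1,0)$-part is
the direct sum of the $(1,0)$-parts of the Chern connections on the $L_j$ and
$L_j'$. It preserves the filtration and induces the Chern connections on the
quotients. Thus $\alpha_{\tilde D}/2\pi i$ is triangular, and its diagonal
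block on $Q_j=L_j\oplus L_j'$ is
\[
\begin{bmatrix}c_1(L_j)&\tilde Ds_j/2\pi i\\0&c_1(L_j')\end{bmatrix}.
\]
Only the diagonal blocks contribute to the supertrace in \eqref{eq:goal}.
Since $\dbar(1/s_j)$ maps $L_j$ to $L_j'$, it is paired with the upper right
entry of the $k$th power of this block, which is
\[
\sum_{a+b=k-1}c_1(L_j)^a\wedge c_1(L_j')^b\wedge\frac{\tilde Ds_j}{2\pi i}.
\]
As $s_j\dbar(1/s_j)=0$, formula \eqref{eq:pl} and the sign conventions give
$\tilde Ds_j\,\dbar(1/s_j)=2\pi i[\Delta_j]\Id_{L_j}$. Since $L_j$ lies in
degree $\ell_j$, we obtain \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_{(p)}=\sum_\ell R^\ell_{\ell+p}$, so that
$(2\pi i)^pp!\,T_p(E)=\str((D\varphi)^pR_{(p)})$. We first check that this
current is the same for all connections. From $\nabla R=0$ and \eqref{eq:low}
we get $[\varphi,R_{(p)}]=0$. If $D$ and $\tilde D$ are arbitrary, then
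$D\varphi-\tilde D\varphi=[\varphi,D-\tilde D]$, and $\varphi$ commutes with
$D\varphi$ and $\tilde D\varphi$. Hence
$(D\varphi)^p-(\tilde D\varphi)^p=[\varphi,\gamma]$ for a smooth form
$\gamma$, and
\[
\str\big([\varphi,\gamma]R_{(p)}\big)=\str[\varphi,\gamma R_{(p)}]=0.
\]

We may thus assume that $D$ is a $(1,0)$-connection. The statement is local,
so we can take $\pi$ from Lemma~\ref{lma:split} and use \eqref{eq:all} with
$k=p$. A term on the left-hand side that contains $\Theta$ involves only
components $R^\ell_m$ with $m-\ell<p$, and so it vanishes by \eqref{eq:low}.
On the right-hand side $S_p=0$ by the dimension principle. Hence
$T_p(E)=\pi_*C_p$, and \eqref{eq:main} follows from Lemma~\ref{lma:push}.
This also shows that $\mu_i$ does not depend on the point and the branch used
to define it.
\end{proof}

\begin{remark}
Suppose that $Z$ has components of different dimensions, that $W$ is one of
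codimension $k$, and that $D$ is a $(1,0)$-connection. Define $T_k(E)$ by
\eqref{eq:T}. Then $\mathbf 1_WT_k(E)=\mu_W[W]$, where $\mu_W$ is the Dutta
multiplicity along $W$. Indeed, Theorem~\ref{thm:main} gives this outside the
intersection of $W$ with the other components, and the dimension principle
does the rest. This extends \cite[Theorem~1.5]{LW1} to singular spaces.
\end{remark}

To compare $\mu_i$ with $m_i$ we show that the lower half of the sum in
\eqref{eq:rr} vanishes.

\begin{prop}\label{prop:vanish}
In the situation of Theorem~\ref{thm:main}, let $\xi$ be a $j$-dimensional
cycle on $\Spec A_i$. Then $\ch_j(E\otimes A_i)\cap\xi=0$ if $j\leq p/2$. If
$X$ is a rational homology manifold near the generic points of $Z_i$, then
this holds for all $j<p$.
\end{prop}

\begin{proof}
The case $j=0$ is clear, since $\sum(-1)^\ell\rank E_\ell=0$. Let $j\geq1$.
We replace $X$ by a small neighbourhood of $x$ and write $W$ for the branch
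of $Z_i$ that defines $A_i$. We may assume that $\xi$ is given by an
irreducible germ $V\supset W$ with $\dim V=\dim W+j$. Let
$c=\ch_j^{\rm top}(E)\in H_Z^{2j}(X,\Q)$. The set $Z\cap V$ has codimension
$\geq j$ in $V$. By Lemma~\ref{lma:push}, applied to $E|_V$, the number
$\ch_j(E\otimes A_i)\cap\xi$ is the coefficient of $[W]$ in $c\cap[V]$. This
coefficient can be computed in a small neighbourhood $U$ of a generic point
of $W$. We choose $U$ so that $Z\cap U=W\cap U$ is a stratum of a Whitney
stratification of $U$.

If $U$ is a rational homology manifold, then by Poincar\'e duality
$H^{2j}_W(U,\Q)$ is isomorphic to $H^{BM}_{2n-2j}(W\cap U,\Q)$. This group is
zero for $j<p$, since $\dim W=n-p$. This proves the second statement.

For the first one, let $\pi\colon\tilde X\to X$ be as in
Lemma~\ref{lma:split}. Choose a closed point in the fibre of $Y$ over the
generic point of $V$. Its closure gives a subvariety $V'\subset\tilde X$ that
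is generically finite over $V$, of some degree $d>0$. Then
$d\,c\cap[V]=\pi_*(\pi^*c\cap[V'])$, so it is enough to show that $\pi^*c=0$
in $H^{2j}_{\pi^{-1}W}(\pi^{-1}U,\Q)$.

Let $IC$ be the intersection complex of $X$, normalized to be $\Q$ in degree
$0$ on $X_{\rm reg}$. By the decomposition theorem for projective morphisms,
\cite[Th\'eor\`eme~5.3.1]{Sa}, $R\pi_*\Q\cong IC\oplus\mathcal K$, where
$\mathcal K$ is supported in a nowhere dense analytic set. The composition
\[
\Q_X\to R\pi_*\Q\to\mathcal K\to R\pi_*\Q
\]
is an element of $H^0(\tilde X,\Q)$ that vanishes on a dense open set, and so
it is zero. Hence $\Q_X\to R\pi_*\Q$ factors through $IC$, and $\pi^*$
factors as
\[
H^{2j}_W(U,\Q)\to H^{2j}_W(U,IC)\to H^{2j}_{\pi^{-1}W}(\pi^{-1}U,\Q).
\]
If $\iota$ is the inclusion of a stratum of complex codimension $p\geq1$,
then the cosupport condition for $IC$, \cite{GM}, says that
$\mathcal H^q(\iota^!IC)=0$ for $q\leq p$. Thus the middle group vanishes
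when $2j\leq p$.
\end{proof}

Combining \eqref{eq:rr} with Proposition~\ref{prop:vanish} we get
\begin{equation}\label{eq:defect}
m_i=\mu_i+\sum_{p/2<j<p}\ch_j(E\otimes A_i)\cap\tau_j(A_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:todd}]
Let $Z_i$ be the branches of $Z$ at $x$ of codimension $p$. Consider a germ
$V$ in the sum \eqref{eq:todd} and let $j=p-\codim V$. Since $Z\cap V$ has
codimension $\geq j$ in $V$, Theorem~\ref{thm:main} applies on $V$ and gives
\[
T_j(E|_V)=\sum_{Z_i\subset V}\big(\ch_j(E\otimes A_i)\cap[V]\big)[Z_i].
\]
Todd classes are compatible with localization, so $\tau_j(A_i)$ is
represented by $\sum a_V[V]$, summed over the $V\supset Z_i$ of codimension
$p-j$. Thus the coefficient of $[Z_i]$ on the right-hand side of
\eqref{eq:todd} is the right-hand side of \eqref{eq:defect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
For the first part we must show that the sum in \eqref{eq:defect} is zero. In
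case (a) it is empty. In case (b) it contains at most the term $j=p-1$, and
$\tau_{p-1}(A_i)=0$. In case (c) all the $\tau_j(A_i)$ in the sum vanish, and
in case (d) each term vanishes by Proposition~\ref{prop:vanish}.

We turn to the counterexamples. If $N$ is an $\Ok_{X,x}$-module of finite
length and finite projective dimension, let $\mu(N)$ be the Dutta
multiplicity of a finite free resolution, and let
$\delta(N)=\length N-\mu(N)$. This number is additive on short exact
sequences. By Theorem~\ref{thm:main}, we need a cyclic module with
$\delta\neq0$. We first find modules that need not be cyclic.

For $p=3$ we use a covering trick that goes back to Roberts, cf.\ \cite{Ro}.
Let $X_0\subset\C^4$ be the cone over the quadric $\Pk^1\times\Pk^1$, let
$A_0=\Ok_{X_0,0}$, and let $P\subset A_0$ be the ideal of the plane over a
line of bidegree $(1,0)$. Dutta, Hochster and McLaughlin, \cite{DHM},
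constructed an $A_0$-module $N_0$ of length $15$ and finite projective
dimension with
\[
\sum_\ell(-1)^\ell\length\operatorname{Tor}_\ell(N_0,A_0/P)=-1.
\]
Let $\Lambda$ be the double cover of $\Pk^1\times\Pk^1$ branched along a
smooth curve of bidegree $(4,2)$, and let $X$ be the normal cone with
coordinate ring
\[
\bigoplus_mH^0\big(\Lambda,\Ok(m,m)\big)
=\bigoplus_mH^0\big(\Pk^1\times\Pk^1,\Ok(m,m)\oplus\Ok(m-2,m-1)\big).
\]
Then $X\to X_0$ is finite of degree $2$, and $\Ok_{X,0}\cong A_0\oplus P$ as
an $A_0$-module. This is a maximal Cohen-Macaulay module. Hence $X$ is
Cohen-Macaulay, and a finite free resolution of $N_0$ pulls back to a
resolution of $N=N_0\otimes\Ok_{X,0}$. The length of $N$ is $15+(15+1)=31$.
By the projection formula and case (c), $\mu(N)=2\mu(N_0)=30$.

For $p=5$ let $X$ be the space of $3\times3$ matrices of rank at most $1$,
i.e., the cone over $\Pk^2\times\Pk^2$. It is normal and Gorenstein. By a
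theorem of Roberts and Srinivas, \cite{RS}, see also \cite[Section~7]{Ku},
its local ring at the vertex has a module $N$ with $\delta(N)\neq0$.

For the remaining $p$ we replace one of these two spaces by $X\times\C^r$ and
place $N$ on $X\times\{0\}$. The resolution is then tensored with the Koszul
complex of the new coordinates, and by multiplicativity $\delta(N)$ does not
change.

Finally we make $N$ cyclic by a known device, cf.\ \cite[Section~6]{Ku}. Let
$A=\Ok_{X,0}$ and let $f=(f_1,\dots,f_p)$ be a system of parameters that
annihilates $N$. Since $A$ is Cohen-Macaulay, the Koszul complex of $f$
resolves $A/(f)$, and the finite map $f\colon X\to\C^p$ has degree
$\length A/(f)$. By the projection formula, $\delta(A/(f))=0$. Let
$\bar A=A/(f_3,\dots,f_p)$ and $I=(f_1,f_2)\bar A$. Then $I^{q-1}/I^q$ is
free of rank $q$ over $A/(f)$ for every $q\geq1$. For large $q$ it therefore
surjects onto $N$, and we write the kernel as $J/I^q$. We get an exact
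sequence
\[
0\to N\to\bar A/J\to\bar A/I^{q-1}\to0
\]
in which the last module is filtered by copies of $A/(f)$. Thus
$\Ok_Z:=\bar A/J$ has finite length and finite projective dimension, and
$\delta(\Ok_Z)=\delta(N)\neq0$.
\end{proof}

\section{Higher degree currents and embedded components}\label{sect:embedded}

In this section $X$ is smooth and $(E,\varphi)$ is a resolution of $\F$. We
write $R^E_k$ for $R^0_k$. With trivial connections, the left-hand side of
\eqref{eq:all} is a constant times $\tr(D\varphi_1\cdots D\varphi_kR^E_k)$.
So Theorem~\ref{thm:all} identifies information carried by the currents
considered in \cite[Section~5]{LW1}: up to $\dbar$ of a current on
$\supp\F$, they represent the localized Chern character. They do not
determine the lengths along embedded primes.

\begin{ex}\label{ex:two}
Let $\F=\Ok_{\C^2}/(y^r,x^sy^m)$, where $0<m<r$ and $s>0$. It has a
resolution with $\varphi_1=[\,y^r\ \ x^sy^m\,]$ and
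$\varphi_2=[\,-x^s\ \ y^{r-m}\,]^t$, and its length along the origin is
$s(r-m)$. For trivial connections, by \eqref{eq:lw} and the computation in
\cite[Section~5]{LW1},
\[
D\varphi_1R^E_1=2\pi i\,m[y=0],\qquad
D\varphi_1D\varphi_2R^E_2=(2\pi i)^2s(2r-m)[0].
\]
The ideals $(y^2,x^3y)$ and $(y^5,xy)$ thus give the same currents, although
their lengths are $3$ and $4$.

In Theorem~\ref{thm:embedded} with $k=2$ we can take
$\psi_1=[\,y^{r-m}\ \ x^s\,]$, $\psi_0=0$ and $a_0=y^m$. Then
\[
a_0D\psi_1D\psi_2=\frac{2(r-m)}{2r-m}D\varphi_1D\varphi_2,
\]
and the left-hand side of \eqref{eq:embedded} is $s(r-m)[0]$, as it should be.
\end{ex}

The data $(G,a)$ in Theorem~\ref{thm:embedded} can be built by descending
induction on $j$, starting with $j=k-2$. Choose a vector bundle $H_j$ that
surjects onto $\ker\psi_{j+2}^*$. This is possible locally, and globally if
$X$ is projective. Put $G_j^*=E_j^*\oplus H_j$, let $a_j^*$ be the inclusion
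of $E_j^*$, and let $\psi_{j+1}^*$ be $a_{j+1}^*\varphi_{j+1}^*$ on $E_j^*$
and the chosen surjection on $H_j$.

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
Let $\Sigma$ be the set where $\psi_0$ or $\varphi_{k+1}$ does not have its
generic rank. The cokernels of $\psi_0^*$ and $\varphi_{k+1}$ are $k$th
syzygy sheaves, so they are free at all primes of height $\leq k$. Hence
$\codim\Sigma\geq k+1$. The projection $\Pi$ is almost semi-meromorphic, so
both sides of \eqref{eq:embedded} are pseudomeromorphic $(k,k)$-currents, see
\cite[Section~4]{AW3}. By the dimension principle we may assume that $\Sigma$
is empty.

Then $K=\ker\psi_0$ and $\bar E_k=\coker\varphi_{k+1}$ are vector bundles. By
\eqref{eq:dual},
\[
0\to K^*\to G_1^*\to\cdots\to G_{k-1}^*\to\bar E_k^*
\]
is a locally free resolution of $\mathcal N=\Ext^k(\F,\Ok)$. The support of
$\mathcal N$ has codimension $\geq k$, so $\Ext^j(\mathcal N,\Ok)=0$ for
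$j<k$. Dualizing, we find that
\[
G'\colon\quad\cdots\to G_{k+1}\to G_k\to\cdots\to G_1\to K
\]
is a locally free resolution of $\mathcal N'=\Ext^k(\mathcal N,\Ok)$. Let
$\mathfrak p$ be a prime of height $k$. By local duality,
$\mathcal N_{\mathfrak p}$ is the Matlis dual of
$H^0_{\mathfrak p}(\F_{\mathfrak p})$, and $\mathcal N'_{\mathfrak p}$ is the
Matlis dual of $\mathcal N_{\mathfrak p}$. The three modules therefore have
the same length, so that $[G']=[\F]_k$.

Give $G'$ Hermitian metrics that agree with those of $E$ in degrees $\geq k$,
and regard $a$ as a morphism $G'\to E$. We claim that
\begin{equation}\label{eq:compare}
R^E_ka_0|_K=R^{G'}_k.
\end{equation}
As in L\"ark\"ang's comparison formula, \cite{La}, put
$M=\res(u^Eau^{G'})$. Then $\nabla M=R^Ea-aR^{G'}$. Outside
$\supp\mathcal N'$ the form $u^{G'}$ is smooth, so there $M=R^Eau^{G'}$. This
current is zero, because $u^{G'}$ takes values in degrees $\geq1$, where
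$R^E$ vanishes. Let $M_j$ be the $\Hom(K,E_j)$-valued part of $M$. Then $M_k$
is a $(0,k-1)$-current with support in codimension $\geq k$, and so $M_k=0$.
Consequently
\[
R^E_ka_0|_K-R^{G'}_k=\varphi_{k+1}M_{k+1}.
\]
The minimal inverse $\sigma_{k+1}$ is smooth, and it is the same for $E$ and
$G'$. Apply $\varphi_{k+1}\sigma_{k+1}$ to the last equation. The right-hand
side does not change, while the left-hand side becomes zero, since
$\sigma_{k+1}\sigma_k=0$ in both complexes. This proves \eqref{eq:compare}.

Equip $K$ with the connection $\Pi\circ D$. The covariant derivative of
$\psi_1\colon G_1\to K$ is then $\Pi D\psi_1$. Moving $a_0$ to the right
under the trace and using \eqref{eq:compare}, we get
\[
\tr\big(a_0\Pi D\psi_1\cdots D\psi_kR^E_k\big)
=\tr\big(\Pi D\psi_1\,D\psi_2\cdots D\psi_kR^{G'}_k\big)
=(2\pi i)^kk!\,T_k(G').
\]
Since $X$ is smooth, $T_k(G')=[G']$ by Theorem~\ref{thm:range}, and we have
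seen that $[G']=[\F]_k$.
\end{proof}

\section{Relation to the results of Roberts and Kurano}\label{sect:relation}

A local ring is \emph{numerically Roberts} in the sense of Kurano precisely
when the Euler characteristic and the Dutta multiplicity agree for all
bounded free complexes with homology of finite length,
\cite[Theorem~6.4]{Ku}. Theorem~\ref{thm:main} gives this notion an analytic
meaning: if $n\geq1$, then $T_n(E)=[E]$ holds for all complexes near $x$ that
are exact outside $x$ if and only if $\Ok_{X,x}$ is numerically Roberts.

It is known that complete intersections, equidimensional rings of dimension
at most two and Gorenstein rings of dimension three are numerically Roberts,
see \cite[Section~6]{Ku} and \cite{Ro}. In these cases the new content of
Theorem~\ref{thm:range} is the identity of currents. The counterexamples rest
on the modules from \cite{DHM} and \cite{RS}. The first Gorenstein example of
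dimension five is due to Miller and Singh, \cite{MS}.

Proposition~\ref{prop:vanish} for $j\leq1$ is contained in
\cite[Proposition~3.7]{Ku}. We have not found the full range $j\leq p/2$ in
the literature for arbitrary singularities, nor its consequence that reduced
Gorenstein analytic local rings of dimension four are numerically Roberts.
The idea behind our proof is that classes of algebraic cycles lift to
intersection homology. This is due to Barthel, Brasselet, Fieseler, Gabber
and Kaup, \cite{BBFGK}, and Weber, \cite{Web}, derived it from the
decomposition theorem.

Finally, Kurano and Roberts, \cite{KR}, proved that over a local ring
containing a field, a nonzero module of finite length and finite projective
dimension has positive Dutta multiplicity. Together with
Theorem~\ref{thm:main} this shows what remains of \eqref{eq:lw} on an
arbitrary reduced space of pure dimension. Its left-hand side is an effective
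rational cycle with the same support as $[Z]$, and it does not depend on the
finite resolution, the metrics or the connections. If $Z$ is irreducible,
then \eqref{eq:lw} holds up to a positive rational constant.

\end{document}
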